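\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\e}{\mathrm{e}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}
\title{\bf\Large A hypergraph Mantel theorem for a single triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\TT_{r,i}$ be the $r$-graph with three edges whose pairwise intersections are disjoint and have sizes $i$, $r-i$ and $1$. Chao--Yu, Liu, and I\v{l}kovi\v{c}--Yan extended Mantel's theorem to $r$-graphs by forbidding linearly many of these triangles. We prove that, asymptotically, one triangle is enough: if $r\to\infty$ and $i/r\to\alpha\in(1/\e,1/2)$, then the Tur\'an density of $\TT_{r,i}$ is $(1+o(1))\,r!/r^r$. The error term cannot be removed. Indeed, we show that for large $r$ the family of all triangles other than $\TT_{r,1}$ has Tur\'an density exactly $r!/(r^r-r)$, the density of the iterated blowup of an edge. The proofs combine the Erd\H{o}s--Ko--Rado theorem with a greedy choice of edges in a Poisson process.
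\end{abstract}

\section{Introduction}
For $r\ge2$, an \textbf{$r$-graph} $\cH$ is a family of $r$-element subsets, called edges, of a finite set $V(\cH)$. For a family $\mathcal F$ of $r$-graphs, the \textbf{Tur\'an number} $\mathrm{ex}(n,\mathcal F)$ is the largest size of an $n$-vertex $r$-graph with no subgraph in $\mathcal F$, and the \textbf{Tur\'an density} is $\pi(\mathcal F)\coloneqq\lim_{n\to\infty}\mathrm{ex}(n,\mathcal F)/\binom nr$. Write $T^r(n)$ for the balanced complete $r$-partite $r$-graph on $n$ vertices. Its limiting density $r!/r^r$ is the smallest positive value of a Tur\'an density. Few Tur\'an densities are known when $r\ge3$; see the survey~\cite{Kee11}.

For $1\le i\le r/2$, the \textbf{triangle} $\TT_{r,i}$ consists of three edges $A,B,C$ with
\[
|A\cap B|=i,\qquad |A\cap C|=r-i,\qquad |B\cap C|=1,\qquad A\cap B\cap C=\emptyset .
\]
Let $\Delta_r$ be the family of all these triangles. None of them is contained in $T^r(n)$.

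Mantel's theorem~\cite{Man07} gives $\pi(\TT_{2,1})=1/2$. Following work of Bollob\'as~\cite{Bol74}, the equality $\pi(\TT_{r,1})=r!/r^r$ was proved for $r=3$ by Frankl--F\"uredi~\cite{FF83} and for $r=4$ by Pikhurko~\cite{Pik08}. It fails for $r\ge5$ (see~\cite{FF89}). An extension to all uniformities was found by Chao--Yu~\cite{CY24}, who used entropy to prove $\pi(\Delta_r)=r!/r^r$. Liu~\cite{Liu25} then showed that $T^r(n)$ is the unique extremal construction for large $n$, and asked how many of the triangles are really needed.

\begin{problem}[Liu~{\cite[Section~6]{Liu25}}]\label{PROB:Liu}
Which subfamilies of $\Delta_r$ are minimal subject to having $T^r(n)$ as their extremal construction for large $n$?
\end{problem}

I\v{l}kovi\v{c}--Yan~\cite{IY25} proved that $\TT_{r,1},\dots,\TT_{r,\lceil r/\e\rceil}$ suffice. Mantel's theorem itself, however, forbids just one triangle. As far as we know, not even the exponential rate of $\pi(\TT_{r,i})$ has been determined for any $i$ proportional to $r$. Our main result gives its asymptotic value.

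\begin{theorem}\label{THM:single}
For all $\varepsilon,\xi>0$ there exists $r_0$ such that the following holds for $r\ge r_0$. Suppose that $(1/\e+\varepsilon)r\le i\le(1/2-\varepsilon)r$. Then
\[
\frac{r!}{r^r-r}\le\pi(\TT_{r,i})\le(1+\xi)\frac{r!}{r^r}.
\]
\end{theorem}

The lower bound is easy. It comes from the \textbf{iterated blowup} of an edge, obtained from $T^r(n)$ by repeating the construction inside each part. This $r$-graph avoids every triangle except $\TT_{r,1}$, and our second result shows that its density is optimal.

\begin{theorem}\label{THM:iterated}
Let $r$ be sufficiently large. Suppose that
\[
\{\TT_{r,2},\dots,\TT_{r,\lceil r/\e\rceil}\}\subseteq\mathcal F\subseteq\Delta_r\setminus\{\TT_{r,1}\}.
\]
Then $\pi(\mathcal F)=r!/(r^r-r)$.
\end{theorem}

\textbf{Remarks.}
\begin{itemize}
\item By Theorem~\ref{THM:single}, all but an exponentially small proportion of the subfamilies of $\Delta_r$ have Tur\'an density $(1+o(1))r!/r^r$. On the other hand, every family in Problem~\ref{PROB:Liu} contains $\TT_{r,1}$ (see Fact~\ref{FACT:iterated}). So for $r\ge5$ no single triangle gives an exact Mantel theorem.
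\item Some lower bound on $i/r$ is necessary (compare~\cite{CY24}). Choose greedily $r$-subsets of a $2r$-set, any two sharing fewer than $r-i$ elements. If $i/r$ is small, then their blowup is $\TT_{r,i}$-free and exponentially denser than $T^r(n)$.
\item Theorem~\ref{THM:iterated} also applies to single $r$-graphs. For a partition $\lambda$ of $r$, the \textbf{$\lambda$-tent} of~\cite{CY24} has a base edge split into sets of sizes $\lambda_1,\lambda_2,\dots$, and one further edge through each of these sets; the further edges share one vertex and are otherwise disjoint. Let $r$ be large, let no part of $\lambda$ equal $1$, and let every integer in $[2,\lceil r/\e\rceil]$ be a sum of some of the parts. Then the $\lambda$-tent has Tur\'an density $r!/(r^r-r)$. Examples are $(3,2,\dots,2)$ and $(3,3,2,\dots,2)$.
\item Recursive extremal constructions are known for suitable finite families~\cite{Pik14} and for tight cycles minus an edge~\cite{BLLP24,LMP24}. The value $r!/(r^r-r)$ also occurs in inducibility problems~\cite{MR21,PG75}.
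\end{itemize}

Both proofs start from a counting form of the entropy argument of Chao--Yu. We replace their mixture bound by an inequality for intersecting families, in which the threshold $r/\e$ of~\cite{IY25} reappears. With one forbidden triangle, this inequality controls only pairs of edges with a large intersection. We therefore let the vertices arrive at random times, as in min-wise hashing~\cite{Bro97}, and count the edges that are lexicographically earlier than all edges meeting them in many points. Their expected number is at least the normalized Lagrangian, while typically there is at most one of them.

Section~\ref{SEC:prelim} collects definitions and tools. Section~\ref{SEC:EKR} contains the inequality for intersecting families (Proposition~\ref{PROP:EKR}). In Section~\ref{SEC:Poisson} we introduce the random process and show that almost all edges have large neighborhoods (Proposition~\ref{PROP:balanced}). Theorems~\ref{THM:single} and~\ref{THM:iterated} are proved in Sections~\ref{SEC:single} and~\ref{SEC:iterated}, and Section~\ref{SEC:remark} lists what remains open.

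\section{Preliminaries}\label{SEC:prelim}
Logarithms are natural. Let $\cH$ be an $r$-graph on $V$. The \textbf{neighborhood} $N(S)$ of $S\subseteq V$ is the set of vertices $v\notin S$ such that $S\cup\{v\}$ lies in an edge. Note that $N(S)\subseteq N(S')$ whenever $S'\subseteq S$. We say that $\cH$ is \textbf{$\mathcal F$-hom-free} if no member of $\mathcal F$ has a homomorphism to $\cH$.

\subsection{Weights and triangles}
A \textbf{weighting} is a map $\mu\colon V\to(0,\infty)$ with total sum $r$. For $X\subseteq V$ let $\mu(X)\coloneqq\sum_{v\in X}\mu(v)$. For a family $\mathcal G$ of subsets of $V$ and $A\in\mathcal G$, let
\[
w(A)\coloneqq\prod_{a\in A}\mu(a)\qquad\text{and}\qquad w(\mathcal G)\coloneqq\sum_{A\in\mathcal G}w(A).
\]
The following consequence of supersaturation is standard (see~\cite{CY24,Kee11}).

\begin{fact}\label{FACT:density}
For every finite family $\mathcal F$ of $r$-graphs, $\pi(\mathcal F)=\frac{r!}{r^r}\sup w(\cH)$, where the supremum is over all $\mathcal F$-hom-free $r$-graphs $\cH$ and their weightings.
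\end{fact}

The next fact is immediate from the definitions.

\begin{fact}\label{FACT:hom}
An $r$-graph is $\TT_{r,i}$-hom-free iff $N(S)\cap N(A\setminus S)=\emptyset$ for every edge $A$ and every $i$-set $S\subseteq A$.
\end{fact}

\begin{fact}\label{FACT:iterated}
For $r\ge4$, we have $\pi(\Delta_r\setminus\{\TT_{r,1}\})\ge r!/(r^r-r)$.
\end{fact}
\begin{proof}[Proof of Fact~\ref{FACT:iterated}]
Take the iterated blowup on $r^k$ vertices with equal weights. Its weight is $\sum_{j<k}r^{j(1-r)}$, which tends to $1/(1-r^{1-r})$. It is a union of complete $r$-partite pieces, and two edges sharing two vertices belong to the same piece. If $v\in N(S)\cap N(A\setminus S)$ with $2\le|S|\le r-2$, then $v$ lies in a part of the piece of $A$ that misses both $S$ and $A\setminus S$. There is no such part.
\end{proof}

\subsection{Tools}
We use three classical results.

\begin{theorem}\label{THM:tools}
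The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item \textup{(Erd\H{o}s--Ko--Rado~\cite{EKR61})} For $1\le m\le r/2$, an intersecting family of $m$-subsets of an $r$-set has at most $\frac mr\binom rm$ members.
\item \textup{(Kruskal--Katona, in the form of Lov\'asz~\cite{Lov79})} A family of $\binom xk$ sets of size $k$, where $x\ge k$ is real, covers at least $\binom x{k'}$ sets of size $k'$ for every $k'\le k$.
\item \textup{(Harris~\cite{Har60})} For decreasing events determined by independent real random variables, the probability of the intersection is at least the product of the probabilities.
\end{enumerate}
\end{theorem}

The next lemma is a weighted Johnson bound~\cite{Joh62}.

\begin{lemma}\label{LEMMA:Johnson}
Let $g\ge0$ be a function on a countable set with $\sum_x g(x)^2\le(\frac12+\frac\varepsilon{12})r$. Let $B_1,\dots,B_k$ be subsets of size at most $r$ such that $\sum_{x\in B_j}g(x)\ge(\frac12-\frac\varepsilon{12})r$ for all $j$, and any two share at most $(\frac12-\frac\varepsilon2)r$ elements. Then $k\le4/\varepsilon$.
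\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:Johnson}]
Expanding the square gives $0\le\|\sum_j\mathbf 1_{B_j}-kg\|_2^2\le kr-\varepsilon k^2r/4$.
\end{proof}

We also need that a function on a product space which takes few values on every line essentially takes few values.

\begin{lemma}\label{LEMMA:lines}
For all $k,M,\theta>0$ there exists $C$ with the following property. Let $F$ be a measurable map from a product of $k$ probability spaces to the subsets of a finite metric space. Suppose that, whenever all coordinates but one are fixed, the union of the sets $F(\omega)$ is covered by at most $M$ balls of radius $\rho$. Then there are at most $C$ balls of radius $(2k-1)\rho$ that cover $F(\omega)$ with probability at least $1-\theta$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:lines}]
We use induction on $k$, the case $k=1$ being trivial. Write $\omega=(x,z)$, where $z$ is the last coordinate. For each $z$ there is a bounded list $\mathcal C(z)$ of balls of radius $(2k-3)\rho$ that covers $F(x,z)$ with probability at least $1-\theta/2$ over $x$. Replace $F(x,z)$ by $\emptyset$ whenever it is not covered.

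Let $L\coloneqq\lceil2M/\theta\rceil$, and let $z,z_1,\dots,z_L$ be independent. Fix $x$ and at most $M$ balls of radius $\rho$ covering the corresponding line. If $F(x,z)$ meets a given ball with probability $q$, then the probability that it does so while no $F(x,z_j)$ does is $q(1-q)^L\le1/L$. Hence, with probability at least $1-\theta/2$, every element of $F(x,z)$ is within $2\rho$ of some $F(x,z_j)$. Fix $z_1,\dots,z_L$ for which this holds with probability at least $1-\theta/2$ over $(x,z)$, and enlarge the balls in $\bigcup_j\mathcal C(z_j)$ by $2\rho$.
\end{proof}

\section{An inequality for intersecting families}\label{SEC:EKR}
In this section $i\ge2$, $r/\e\le i<r/2$, and $A$ is an $r$-set. Put
\[
\kappa\coloneqq\tfrac12\bigl(1-\log(r/i)\bigr)\bigl(1-2i/r\bigr)\in[0,1].
\]
A family $\cA$ of nonempty subsets of $A$ of size at most $i$ is \textbf{admissible} if it is intersecting and closed under taking supersets of size at most $i$. Its \textbf{completion} is
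\[
\widehat\cA\coloneqq\cA\cup\{T\subseteq A\colon |T|>i\text{ and }A\setminus T\text{ contains no member of }\cA\}.
\]
As $\cA$ is intersecting, $\widehat\cA$ is closed under taking supersets. For $0\le m\le r$, let $d(m)$ be $m/r$ minus the proportion of the $m$-subsets of $A$ that belong to $\widehat\cA$. Thus $d(0)=d(r)=0$, and $d\equiv0$ if $\cA$ is a star.

\begin{proposition}\label{PROP:EKR}
Suppose that $\cA$ is admissible. Then the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item $d(m)\ge0$ for $m\le i$.
\item $\sum_{m=\ell}^{r-\ell}d(m)/m\ge\kappa\sum_{m=\ell}^{i}d(m)/m$ for $\ell\in\{1,2\}$.
\item $\sum_{m=0}^r(m+1)d(m)\le0$.
\end{enumerate}
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{PROP:EKR}]
Let $f(m)$ be the proportion of $m$-sets containing a member of $\cA$. Then
\[
d(m)=\frac mr-f(m)\quad(m\le i),\qquad d(m)=f(r-m)-\frac{r-m}r\quad(m>i).
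\]
Since $\cA$ is intersecting, $f(m)+f(r-m)\le1$ for all $m$, and $f(m)\le m/r$ for $m\le r/2$ by Theorem~\ref{THM:tools}(i). This proves (i). It also gives $d(m)+d(r-m)\le0$ for all $m$, and $d(m)\le0$ for $m\ge r/2$. Pairing $m$ with $r-m$ now proves (iii).

For (ii), we first show that $f(m')/m'\ge f(m)/m$ whenever $1\le m\le i$ and $m\le m'\le r$. We may assume $f(m)>0$. The complements of the $m$-sets in $\cA$ form a family of size $\binom x{r-m}$ with $r-m\le x\le r-1$. The ratio $\binom x{r-m'}/\binom x{r-m}$ is nonincreasing in $x$. So Theorem~\ref{THM:tools}(ii) gives
\[
\frac{f(m')\binom r{m'}}{f(m)\binom rm}\ge\frac{\binom{r-1}{m'-1}}{\binom{r-1}{m-1}},
\]
which is the stated inequality.

Let $\tau\coloneqq1-rf(i)/i\in[0,1]$. It follows that $d(m)\ge\tau m/r$ for $m\le i$, and $d(m)\ge-\tau(r-m)/r$ for $i<m<r-i$. Moreover, $d(r-m)=-d(m)$ for $m\le i$. Therefore $\sum_{m=\ell}^{r-\ell}d(m)/m\ge\Sigma_1-\Sigma_2$, where
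\[
\Sigma_1\coloneqq\sum_{m=\ell}^id(m)\Bigl(\frac1m-\frac1{r-m}\Bigr),\qquad
\Sigma_2\coloneqq\tau\sum_{m=i+1}^{r-i-1}\Bigl(\frac1m-\frac1r\Bigr)\le\tau .
\]
Put $c\coloneqq1-\log(r/i)\in[0,1]$. Using $d(m)\ge\tau m/r$ in $\Sigma_1$, we obtain
\[
\Sigma_1-\Sigma_2\ge\tau\Bigl(\frac{r-2\ell+1}r-\sum_{m=i+1}^{r-\ell}\frac1m\Bigr)\ge\tau\Bigl(1-\sum_{m=i+1}^r\frac1m\Bigr)\ge c\tau\ge c\Sigma_2 .
\]
Hence $\Sigma_1-\Sigma_2\ge c\Sigma_1/2$. Finally, $\Sigma_1\ge(1-2i/r)\sum_{m=\ell}^id(m)/m$.
\end{proof}

For an edge $A$ and a vertex $v$ of an $r$-graph, define
\[
\cA_v\coloneqq\{T\subseteq A\colon |T|\le i\text{ and }v\in N(A\setminus T)\}.
\]

\begin{lemma}\label{LEMMA:family}
Suppose that $A$ is an edge of a $\TT_{r,i}$-hom-free $r$-graph and $v$ is a vertex.
\begin{enumerate}[label=(\roman*)]
\item If $R\subseteq A$, $|R|\ge i$ and $v\in N(R)$, then $R$ contains no member of $\cA_v$, and $A\setminus R\in\widehat\cA_v$.
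\item The family $\cA_v$ is admissible. In particular, $N(A\setminus T)\cap N(A\setminus T')=\emptyset$ for disjoint $T,T'\subseteq A$ of size at most $i$.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:family}]
If $T\in\cA_v$ and $T\subseteq R$, choose an $i$-set $S$ with $T\subseteq S\subseteq R$. Then $v\in N(S)\cap N(A\setminus S)$, contradicting Fact~\ref{FACT:hom}. The second assertion of (i) now follows from the definitions. Applying (i) to $R=A\setminus T'$ with $T'\in\cA_v$ shows that $\cA_v$ is intersecting. The other conditions are clear.
\end{proof}

We write $d_v$ for the function $d$ associated with $\cA_v$.

\section{Minimal copies in a Poisson process}\label{SEC:Poisson}
In this section and the next, $\varepsilon>0$ is fixed, $r\to\infty$, and $(1/\e+\varepsilon)r\le i\le(1/2-\varepsilon)r$. Thus $\kappa\ge\kappa_0$ for some $\kappa_0=\kappa_0(\varepsilon)>0$. Let $\cH$ be a $\TT_{r,i}$-hom-free $r$-graph on $V$ with a weighting $\mu$, and let $M\coloneqq4/\varepsilon$. All estimates are uniform in $i$, $\cH$ and $\mu$.

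A \textbf{point} is a pair $(v,s)\in V\times(0,\infty)$, with vertex $v$ and time $s$. A \textbf{configuration} is a locally finite set of points with distinct times. Let $\Pi$ be the Poisson process in which each vertex $v$ arrives independently at rate $\mu(v)$.

A \textbf{copy} $(A,\bt)$ is a set of points $\{(a,t_a)\colon a\in A\}$ with $A\in\cH$. For a copy, define
\[
T(s)\coloneqq\{a\in A\colon t_a>s\},\qquad
\Theta\coloneqq\{(v,s)\colon T(s)\in\widehat\cA_v\},\qquad
h(s)\coloneqq\mu(\{v\colon(v,s)\in\Theta\}).
\]
The function $h$ is nonincreasing in $s$ and nondecreasing in each $t_a$. A copy contained in a configuration is \textbf{minimal} if no other point of the configuration lies in $\Theta$.

\begin{lemma}\label{LEMMA:overlap}
Suppose that two configurations agree up to time $s_0\le\infty$, and each contains a minimal copy. If these copies share at least $i$ points, then they agree up to time $s_0$.
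\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:overlap}]
Otherwise, let $(v,s)$ with $s\le s_0$ be the earliest point in exactly one of the copies. Let $(A,\bt)$ be the copy that omits it, and let $R$ be the set of vertices of the shared points. Then $v\in N(R)$, so $A\setminus R\in\widehat\cA_v$ by Lemma~\ref{LEMMA:family}. Also $A\setminus R\subseteq T(s)$. Hence $(v,s)\in\Theta$, contradicting the minimality of $(A,\bt)$.
\end{proof}

For a property $\cE$ of a copy and its configuration, let $\mathbb Q(\cE)$ be the expected number of minimal copies in $\Pi$ satisfying $\cE$. The multivariate Mecke formula (see~\cite[Chapter~4]{LP17}) gives
\begin{equation}\label{equ:Mecke}
\mathbb Q(\cE)=\sum_{A\in\cH}w(A)\int_{(0,\infty)^A}\Pr\bigl[(A,\bt)\text{ is minimal and satisfies }\cE\text{ in }\Pi\cup(A,\bt)\bigr]\,d\bt .
\end{equation}
A copy in a configuration is \textbf{light} if
\[
\sum_{a\in A}\e^{-t_a}\ge\Bigl(\frac12-\frac\varepsilon{24}\Bigr)r
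\qquad\text{and}\qquad
\sum_{(v,s)}\e^{-2s}\le\Bigl(\frac12+\frac\varepsilon{12}\Bigr)r,
\]
where the second sum is over the whole configuration. By Lemmas~\ref{LEMMA:overlap} and~\ref{LEMMA:Johnson}, every configuration has at most $M$ light minimal copies. In particular,
\begin{equation}\label{equ:light}
\mathbb Q(\text{light})\le M .
\end{equation}

Fix an edge $A$, let the $t_a$ be independent exponential random variables with mean $1$, and put $\bar h(s)\coloneqq\mathbb E\,h(s)$. With $\beta_m(s)\coloneqq\binom rm\e^{-ms}(1-\e^{-s})^{r-m}$, we have
\begin{equation}\label{equ:mean}
r\e^{-s}-\bar h(s)=\sum_{v\in V}\mu(v)\sum_{m=1}^{r-1}\beta_m(s)d_v(m).
\end{equation}
Since $\int_0^\infty\beta_m=\frac1m$ and $\int_0^\infty\beta_m(s)\e^{-2s}\,ds=\frac{m+1}{(r+1)(r+2)}$, Proposition~\ref{PROP:EKR} yields
\begin{equation}\label{equ:two-integrals}
\int_0^\infty\bar h\le r-\kappa_0\sum_{v\in V}\mu(v)\sum_{m=1}^i\frac{d_v(m)}m\le r
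\qquad\text{and}\qquad
\int_0^\infty\bar h(s)\e^{-2s}\,ds\ge\frac r3 .
\end{equation}

Call an edge $A$ \textbf{$(p,\delta)$-bad} if a random set $T\subseteq A$, containing each element independently with probability $p$, satisfies $\mu(N(A\setminus T))<(p-\delta)r$ with probability at least $r^{-3}$.

\begin{proposition}\label{PROP:balanced}
For fixed $p\in(0,1/4)$ and $\delta>0$, the $(p,\delta)$-bad edges have total weight $o(1)$.
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{PROP:balanced}]
We may assume $\delta<\min\{p,\varepsilon/24\}$. Let $s_0\coloneqq\log(1/p)$, $I\coloneqq[s_0,s_0+\delta/2]$ and $\eta\coloneqq\kappa_0\delta^2/32$. Fix an integer $L$ such that $s^*\coloneqq L\eta$ satisfies $s^*>s_0+\delta$ and $\e^{-2s^*}\le\eta$.

Let $A$ be a bad edge with independent exponential times, and consider the events
\begin{gather*}
h(s_0)<(p-\delta)r,\qquad
\int_{s^*}^\infty h\le(1+\eta)\int_{s^*}^\infty\bar h,\\
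h(j\eta)\le(1+\eta)\bar h(j\eta)\quad(0\le j<L).
\end{gather*}
We have $h(s_0)=\mu(N(A\setminus T(s_0)))$ unless $|T(s_0)|>i$, which has probability $\e^{-\Omega(r)}$. So the first event has probability at least $r^{-3}/2$. Each of the others has probability at least $\eta/2$ by Markov's inequality. All are decreasing in $\bt$, so by Theorem~\ref{THM:tools}(iii) they hold together with probability $\Omega(r^{-3})$. This remains true if we also require
\[
\sum_a t_a\ge(1-\eta)r,\qquad\sum_a\e^{-t_a}\ge\bigl(\tfrac12-\eta\bigr)r,\qquad\sum_a\e^{-2t_a}\le\bigl(\tfrac13+\eta\bigr)r,
\]
since these fail with probability $\e^{-\Omega(r)}$. Consequently, the vectors $\bt$ satisfying all these conditions have Lebesgue measure $\Omega(r^{-3})\e^{(1-\eta)r}$. Fix such a $\bt$.

\begin{claim}\label{CLAIM:majorant}
There is a function $g$ with $h\le g\le r$ such that
\[
\int_0^\infty g\le r-5\eta r+o(r)\qquad\text{and}\qquad\int_0^\infty g(s)\e^{-2s}\,ds\ge\frac r3-\delta r .
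\]
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:majorant}]
Let $g_0(s)\coloneqq\min\{r,(1+\eta)\bar h(\eta\lfloor s/\eta\rfloor)\}$ for $s<s^*$, and $g_0(s)\coloneqq h(s)$ for $s\ge s^*$. Then $g_0\ge h$ everywhere, $g_0\ge\bar h$ on $(0,s^*)$, and $\int g_0\le\int\bar h+3\eta r$. On $I$ we have $h(s)\le h(s_0)<(\e^{-s}-\delta/2)r$. Put $g(s)\coloneqq\min\{g_0(s),(\e^{-s}-\delta/2)r\}$ on $I$, and $g\coloneqq g_0$ elsewhere. As $g\ge\bar h$ on $(0,s^*)\setminus I$, the second inequality follows from~\eqref{equ:two-integrals}.

Let $D\coloneqq\int_I(r\e^{-s}-\bar h(s))_+\,ds$. On $I$, the terms with $m>i$ contribute $o(r)$ to~\eqref{equ:mean}, and the other terms are nonnegative. So~\eqref{equ:two-integrals} gives $\int\bar h\le r-\kappa_0D+o(r)$. Also $\int(g_0-g)\ge(\delta^2r/4-D)_+$. Therefore
\[
\int g\le r+3\eta r-\kappa_0\delta^2r/4+o(r)=r-5\eta r+o(r).\qedhere
\]
\end{proof}

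By thinning, split $\Pi$ into two independent Poisson processes whose total rates at time $s$ are $g(s)$ and $r-g(s)$, so that all points of $\Theta$ go to the first. The first process is empty with probability $\exp(-\int g)$. The sum of $\e^{-2s}$ over the second has mean at most $r/6+\delta r$ and variance $O(r)$. Hence $(A,\bt)$ is minimal and light in $\Pi\cup(A,\bt)$ with probability at least $\frac12\exp(-\int g)$. By~\eqref{equ:Mecke}, each bad edge thus contributes at least $w(A)\e^{4\eta r-o(r)}$ to $\mathbb Q(\text{light})$. The proposition follows from~\eqref{equ:light}.
\end{proof}

\section{Proof of Theorem~\ref{THM:single}}\label{SEC:single}
By Facts~\ref{FACT:density} and~\ref{FACT:iterated}, it suffices to show that $w(\cH)\le1+o(1)$ in the setting of Section~\ref{SEC:Poisson}.

\begin{proof}[Proof of Theorem~\ref{THM:single}]
By Proposition~\ref{PROP:balanced} and diagonalization, there are $\delta=\delta(r)\to0$ and $\cH_0\subseteq\cH$ such that $w(\cH\setminus\cH_0)=o(1)$ and, for every fixed integer $k\ge5$ and all large $r$, no edge of $\cH_0$ is $(1/k,\delta)$-bad. From now on we count only copies of edges of $\cH_0$, while neighborhoods are still taken in $\cH$. Let $\Lambda\coloneqq w(\cH_0)$. We may assume $\Lambda\ge1$.

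Define a probability measure $\mathbb P$ as follows. Choose $A\in\cH_0$ with probability $w(A)/\Lambda$, choose independent exponential times $t_a$ with mean $1$, and add to $(A,\bt)$ the points of an independent Poisson process $\Pi$ that lie outside $\Theta$. By~\eqref{equ:Mecke} and~\eqref{equ:two-integrals},
\begin{equation}\label{equ:density}
\mathbb Q(\cE)=\Lambda\cdot\mathbb E[\e^u;\cE],\qquad\text{where}\quad u\coloneqq\sum_{a\in A}t_a-\int_0^\infty h\quad\text{satisfies}\quad\mathbb E\,u\ge0 .
\end{equation}

Fix an integer $K\ge5$ with $2(\log K)/K\le\varepsilon/24$. Define $s_l$ by $\e^{-s_l}=1-l/K$, and call $W_l\coloneqq(s_{l-1},s_l]$ the $l$-th \textbf{window}, with $W_K\coloneqq(s_{K-1},\infty)$. For a copy, put
\[
T_l\coloneqq\{a\in A\colon t_a\in W_l\},\qquad Z_l\coloneqq N(A\setminus T_l),\qquad Y_l\coloneqq\bigcup_{j>l}Z_j .
\]
A copy is \textbf{balanced} if $|T_l|\le2r/K$ and $\mu(Z_l)\ge r/K-\delta r$ for all $l\in[K]$. In that case the sets $Z_l$ are disjoint by Lemma~\ref{LEMMA:family}. So they miss a set of weight at most $K\delta r$, and each has weight $r/K+o(r)$. Moreover, $Y_l\times W_l\subseteq\Theta$ for all $l$. A copy is \textbf{regular} if it is balanced and light.

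\begin{claim}\label{CLAIM:transfer}
We have $\mathbb P(\text{regular})=1-O(r^{-3})$. If $\cE$ implies lightness and $\mathbb P(\cE)=1-o(1)$, then $\mathbb Q(\cE)\ge(1-o(1))\Lambda$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:transfer}]
Under $\mathbb P$, each $T_l$ contains the elements of $A$ independently with probability $1/K$. So the copy is balanced with probability $1-O(r^{-3})$. A balanced copy has $h(s)\ge(\e^{-s}-1/K)r-o(r)$. Given such a copy, the sum of $\e^{-2s}$ over the other points has mean at most $r/6+r/K$. The sums $\sum_a\e^{-t_a}$ and $\sum_a\e^{-2t_a}$ have means $r/2$ and $r/3$. The first assertion follows from Chernoff bounds.

Since $u\le\sum_at_a$, the Cauchy--Schwarz inequality gives $\mathbb E[u_+;\text{not light}]=O(r^{-1/2})$. By~\eqref{equ:light} and~\eqref{equ:density},
\[
\mathbb E[u_+^2;\text{light}]\le2\,\mathbb E[\e^u;\text{light}]\le2M,
\]
so $\mathbb E[u_+;\text{light but not }\cE]=o(1)$. Hence $\mathbb E[u;\cE]\ge-o(1)$. Now use $\e^u\ge1+u$ in~\eqref{equ:density}.
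\end{proof}

It remains to show that there is usually at most one typical minimal copy. The difficulty is that the set $Y_l$ depends on the whole copy. We show that it can nevertheless be predicted from the first $l$ windows. Fix $\theta>0$.

\begin{claim}\label{CLAIM:lists}
There are a constant $C=C(\varepsilon,K,\theta)$ and families $\cO_0,\dots,\cO_{K-2}$, each of at most $C$ subsets of $V$, with the following properties. The family $\cO_l$ depends only on the points up to time $s_l$. With probability at least $1-\theta$, for every regular minimal copy in $\Pi$ and every $l\le K-2$, some $O\in\cO_l$ satisfies $\mu(O\triangle Y_l)\le4K^2\delta r$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:lists}]
Fix $l$ and the points in the first $l$ windows. Let $F$ map the contents of the other windows to the set of all $Y_l$ arising from regular minimal copies. We verify the hypothesis of Lemma~\ref{LEMMA:lines} for the metric $\mu(X\triangle Y)$ and $\rho=2K\delta r$.

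Fix $m>l$ and all points outside $W_m$. Consider all regular minimal copies that occur for some content of $W_m$. Among them, choose a maximal collection in which any two share at most $(\frac12-\frac\varepsilon2)r$ points outside $W_m$. As $|T_m|\le2r/K\le\varepsilon r/24$, Lemma~\ref{LEMMA:Johnson} shows that at most $M$ copies are chosen.

Every copy $(A,\bt)$ under consideration shares more than $i+\varepsilon r/2$ points with some chosen copy $(A',\bt')$. We mark the sets belonging to the latter by primes. By Lemma~\ref{LEMMA:overlap}, $T_j=T'_j$ for all $j\le l$. For $j\le l<k$, the set $R\coloneqq(A\cap A')\setminus T'_k$ contains $T_j$ and has size at least $i$. If $v\in Z_j\cap Z'_k$, then $T_j\in\cA_v$ and $v\in N(R)$, contradicting Lemma~\ref{LEMMA:family}(i). Thus $Y'_l$ avoids $Z_1\cup\dots\cup Z_l$, and so $\mu(Y'_l\setminus Y_l)\le K\delta r$. By symmetry, $\mu(Y_l\triangle Y'_l)\le2K\delta r$.

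Apply Lemma~\ref{LEMMA:lines} with failure probability $\theta/K$, and let $\cO_l$ consist of the centers of the balls. There are only finitely many possible lists, so the choice can be made measurably.
\end{proof}

\begin{claim}\label{CLAIM:typical}
With $\mathbb P$-probability $1-o(1)$, the following hold for all $1\le l\le K-1$ and all $O\in\cO_{l-1}$.
\begin{enumerate}[label=(\roman*)]
\item $\mu(O\cap Z_l)\le\mu(O\cap Y_{l-1})/(K-l+1)+o(r)$.
\item At most $|W_l|\cdot\mu(O\setminus Y_l)+o(r)$ points of $O\times W_l$ belong to the configuration but not to the copy.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:typical}]
For (i), fix a large integer $J$ and split every window into $J$ subwindows of equal exponential probability. These split each $T_j$ into $J$ blocks $T$. With probability $1-o(1)$, the $KJ$ sets $N(A\setminus T)$ are disjoint and each has weight $r/(KJ)+o(r)$. In that case $Z_j$ differs by weight $o(r)$ from the union of the $J$ sets coming from $T_j$.

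Condition on $A$, on those $t_a$ that are at most $s_{l-1}$, and on all other points up to time $s_{l-1}$. This determines $\cO_{l-1}$. The part of $\Theta$ up to time $s_{l-1}$ does not depend on the values of the remaining $t_a$, so these are still independent and identically distributed. Hence the $(K-l+1)J$ remaining blocks are exchangeable. Given their unordered collection, those forming $T_l$ are a uniformly random sample of size $J$. The sum of $\mu(O\cap N(A\setminus T))$ over this sample has mean $\mu(O\cap Y_{l-1})/(K-l+1)+o(r)$ and variance at most $r^2/J$. Since $J$ is arbitrary and $C$ does not depend on $J$, Chebyshev's inequality proves (i).

For (ii), condition on $(A,\bt)$ and on all points up to time $s_{l-1}$. The other points in $W_l$ form a Poisson process outside $\Theta$, and $Y_l\times W_l\subseteq\Theta$ if the copy is balanced. Apply Chebyshev's inequality again.
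\end{proof}

Let $\cE$ be the property of being regular and satisfying (i) and (ii). By Claim~\ref{CLAIM:transfer}, $\mathbb Q(\cE)\ge(1-o(1))\Lambda$.

\begin{claim}\label{CLAIM:unique}
With probability at least $1-\theta-o(1)$, the process $\Pi$ has at most one minimal copy satisfying $\cE$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:unique}]
The points in $W_l$ are independent of $\cO_{l-1}$. So, with probability at least $1-\theta-o(1)$, the conclusion of Claim~\ref{CLAIM:lists} holds, and $\Pi$ has at least $|W_l|\cdot\mu(O\cap O')-o(r)$ points in $(O\cap O')\times W_l$ for all $1\le l\le K-1$ and $O,O'\in\cO_{l-1}$. Assume this, and take two minimal copies satisfying $\cE$.

Let $\omega_l\coloneqq\mu(Y_l\cap Y'_l)/r$, so that $\omega_0=1-o(1)$. Choose $O,O'\in\cO_{l-1}$ that differ by weight $o(r)$ from $Y_{l-1}$ and $Y'_{l-1}$, respectively. Applying (i) to the first copy with $O'$ and to the second with $O$, we get
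\[
\omega_l\ge\Bigl(1-\frac2{K-l+1}\Bigr)\omega_{l-1}-o(1),
\qquad\text{and hence}\qquad
\omega_{l-1}\ge\frac{(K-l+1)(K-l)}{K(K-1)}-o(1).
\]
We have $\mu(O\setminus Y_l)\le r/K+o(r)$, and similarly for the second copy. So, by (ii), each copy omits at most $|W_l|r/K+o(r)$ of the points of $\Pi$ in $(O\cap O')\times W_l$. Since $|W_l|\ge1/(K-l+1)$ and $\sum_{l<K}|W_l|=\log K$, the two copies share at least
\[
\sum_{l=1}^{K-1}|W_l|\Bigl(\omega_{l-1}-\frac2K\Bigr)r-o(r)\ge\Bigl(\frac12-\frac{2\log K}K\Bigr)r-o(r)>i
\]
points. By Lemma~\ref{LEMMA:overlap}, they are equal.
\end{proof}

There are never more than $M$ light minimal copies. Therefore
\[
(1-o(1))\Lambda\le\mathbb Q(\cE)\le1+M\theta+o(1).
\]
As $\theta$ is arbitrary, $w(\cH)=\Lambda+o(1)\le1+o(1)$. This proves Theorem~\ref{THM:single}.
\end{proof}

\section{Proof of Theorem~\ref{THM:iterated}}\label{SEC:iterated}
Let $r$ be large and $i\coloneqq\lceil r/\e\rceil$. Let $\cH$ be a $\{\TT_{r,2},\dots,\TT_{r,i}\}$-hom-free $r$-graph on $V$ with a weighting $\mu$. For an edge $A$ and $a\in A$, define
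\[
U_a(A)\coloneqq N(A\setminus\{a\}),\qquad J(A)\coloneqq V\setminus\bigcup_{a\in A}U_a(A),\qquad
\phi(A)\coloneqq1-\prod_{a\in A}\mu(U_a(A))^{1/r}.
\]
Note that $a\in U_a(A)$. The sets $U_a(A)$ are disjoint by Lemma~\ref{LEMMA:family}, so the AM--GM inequality gives
\begin{equation}\label{equ:junk}
0\le\mu(J(A))\le r\phi(A)<r .
\end{equation}

\begin{proposition}\label{PROP:greedy}
Suppose that $G$ is a graph on $V$ and $\mathcal K\subseteq\cH$ consists of cliques of $G$. Then
\[
\sum_{A\in\mathcal K}w(A)(1+\phi(A))\le\frac{2w(G)}{r(r-1)} .
\]
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{PROP:greedy}]
Start from an ordered edge $(a_1,a_2)$ of $G$. As long as possible, choose $a_{k+1}$ from the neighborhood of $S_k\coloneqq\{a_1,\dots,a_k\}$ with probability proportional to $\mu$. The probabilities of the outcomes sum to at most $1$. Multiplying by $\mu(a_1)\mu(a_2)$ and summing over $(a_1,a_2)$, we obtain
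\[
\sum_{A\in\mathcal K}w(A)\sum_{\text{orderings of }A}\ \prod_{k=2}^{r-1}\frac1{\mu(N(S_k))}\le2w(G).
\]

Fix $A$. If $S\subseteq A$, $|S|\ge2$ and $v\in N(S)$, then $A\setminus S\in\widehat\cA_v$. For $|S|\ge i$ this is Lemma~\ref{LEMMA:family}. For $|S|<i$ it holds because otherwise $v\in N(A\setminus S)$, contradicting Fact~\ref{FACT:hom} for $\TT_{r,|S|}$. So, for a uniformly random ordering and $2\le m\le r-2$,
\[
\mathbb E\log\frac{\mu(N(S_{r-m}))}m\le\frac{\mathbb E\,\mu(N(S_{r-m}))}m-1\le-\sum_{v\in V}\mu(v)\frac{d_v(m)}m .
\]
By Proposition~\ref{PROP:EKR} with $\ell=2$, the sum of these bounds over $m$ is at most $0$. Also $\mathbb E\log\mu(N(S_{r-1}))=\log(1-\phi(A))$. By Jensen's inequality, the sum over orderings is therefore at least $r(r-1)/(1-\phi(A))\ge r(r-1)(1+\phi(A))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:iterated}]
By Facts~\ref{FACT:density} and~\ref{FACT:iterated}, it suffices to show that $\Lambda\coloneqq w(\cH)\le1/(1-r^{1-r})$. We may assume that $\Lambda\ge1$. After optimizing $\mu$ and deleting vertices of weight zero, we may also assume that
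\begin{equation}\label{equ:optimal}
w(\cH[X])\le\Lambda\,(\mu(X)/r)^r\qquad\text{for every }X\subseteq V .
\end{equation}

Call an edge $A$ \textbf{good} if $\phi(A)\le0.01$. Proposition~\ref{PROP:greedy} for the complete graph gives $\Lambda+\sum_Aw(A)\phi(A)\le r/(r-1)$. Hence $\Lambda\le2$, and the good edges have total weight at least $0.9$. For a good edge, the numbers $y_a\coloneqq\mu(U_a(A))$ satisfy $\sum_a(y_a-1-\log y_a)\le-r\log0.99$. The summands are nonnegative, so $y_a\le0.02r$ for every $a$.

Let $\mathcal R$ be the set of edges that share at least $r-1$ vertices with some good edge, and let $D\coloneqq\sum_{A\in\mathcal R}w(A)\phi(A)$.

Fix a good edge $A$ and write $U_a\coloneqq U_a(A)$. For $v\in U_a$, let $A_v$ be the edge $(A\setminus\{a\})\cup\{v\}$. Put
\[
X_a\coloneqq\{v\in U_a\colon\phi(A_v)\le1/4\},\qquad
\psi_a\coloneqq\sum_{v\in U_a}\mu(v)\phi(A_v),\qquad
\Psi(A)\coloneqq\sum_{a\in A}\psi_a .
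\]
Note that $\mu(U_a\setminus X_a)\le4\psi_a$.

\begin{claim}\label{CLAIM:local}
For distinct $v,v'\in X_a$, we have $N(\{v,v'\})\subseteq U_a\cup J(A_v)$, and the latter set has weight at most $0.27r$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:local}]
Since $U_v(A_v)=U_a$, a vertex $x\in N(\{v,v'\})$ outside this set would lie in $U_b(A_v)$ for some $b\in A\setminus\{a\}$. Then $(A\setminus\{a,b\})\cup\{v,x\}$ is an edge, and $v'\in N(\{v,x\})\cap N(A\setminus\{a,b\})$. This contradicts Fact~\ref{FACT:hom} for $\TT_{r,2}$. The bound on the weight follows from~\eqref{equ:junk}.
\end{proof}

Let $G$ consist of the pairs not contained in any $X_a$. Partition $\cH$ into the set $\mathcal K$ of cliques of $G$, the set $\mathcal I$ of edges contained in some $X_a$, and the set $\mathcal B$ of remaining edges.

We claim that $\mathcal I\cap\mathcal R=\emptyset$. Otherwise, some good edge $A'$ contains two vertices $v,v'$ of one set $X_a$. Then $N(\{v,v'\})$ contains $U_b(A')$ for every $b\in A'\setminus\{v,v'\}$. So it has weight at least $0.95r$, contradicting Claim~\ref{CLAIM:local}. As $\phi\le1$, Proposition~\ref{PROP:greedy} now gives
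\begin{equation}\label{equ:split}
\Lambda+D\le\frac{2w(G)}{r(r-1)}+w(\mathcal I)+2w(\mathcal B).
\end{equation}

We estimate the three terms. Let $\sigma\coloneqq\sum_a(y_a-1)^2$. By~\eqref{equ:junk}, $\sum_ay_a^2\ge r+\sigma-2r\phi(A)$. Hence
\[
2w(G)\le r^2-\sum_a\mu(X_a)^2\le r^2-\sum_ay_a^2+8\sum_ay_a\psi_a\le r(r-1)-\sigma+2r\phi(A)+0.16r\,\Psi(A).
\]
The function $y\mapsto(y/r)^r$ is increasing and has second derivative at most $0.02^{r-2}$ on $[0,0.02r]$. Using~\eqref{equ:optimal}, Taylor expansion at $1$, and $\sum_a(y_a-1)\le0$, we get
\[
w(\mathcal I)\le\Lambda\sum_a(y_a/r)^r\le\Lambda r^{1-r}+\frac\sigma{r(r-1)} .
\]
Every edge of $\mathcal B$ contains, for some $a$, two vertices $v,v'\in X_a$ and a vertex $x\notin X_a$. By Claim~\ref{CLAIM:local}, it lies in $U_a\cup J(A_v)$, and $x\in J(A_v)\cup(U_a\setminus X_a)$. Choosing first $v$, then $x$, and then the other $r-2$ vertices, we obtain
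\[
w(\mathcal B)\le\frac{(0.27r)^{r-2}}{(r-2)!}\sum_a\sum_{v\in X_a}\mu(v)\bigl(r\phi(A_v)+4\psi_a\bigr)\le\frac{0.01}r\,\Psi(A),
\]
because $0.27\e<1$ and $r$ is large. Substituting into~\eqref{equ:split}, we find that every good edge $A$ satisfies
\begin{equation}\label{equ:final}
\Lambda(1-r^{1-r})-1+D\le\frac2{r-1}\phi(A)+\frac{0.2}r\Psi(A).
\end{equation}

It remains to average over $A$. The map $(A,a,v)\mapsto(A_v,v,a)$ is an involution on the triples with $a\in A$ and $v\in U_a(A)$, and $w(A)\mu(v)=w(A_v)\mu(a)$. Therefore
\[
\sum_{A\text{ good}}w(A)\Psi(A)\le\sum_{A'\in\mathcal R}w(A')\phi(A')\sum_{v\in A'}\mu(U_v(A'))\le rD .
\]
Also $\sum_{A\text{ good}}w(A)\phi(A)\le D$. So the weighted average of the right-hand side of~\eqref{equ:final} over the good edges is at most $(\frac2{r-1}+0.2)D/0.9\le D$. Thus $\Lambda(1-r^{1-r})\le1$, as required.
\end{proof}

The remark on $\lambda$-tents follows. If $j\le r/2$ is a sum of parts of $\lambda$, then the $\lambda$-tent has a homomorphism to $\TT_{r,j}$, which gives the upper bound. If no part equals $1$, then the proof of Fact~\ref{FACT:iterated} applies to the tent and gives the lower bound.

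\section{Concluding remarks}\label{SEC:remark}
Our theorems require $r$ to be large, and they do not give the full classification requested in Problem~\ref{PROB:Liu}.

Each end of the interval in Theorem~\ref{THM:single} is a barrier for the method. Below $r/\e$, Proposition~\ref{PROP:EKR}(ii) fails for the empty family. At the other end, the earliest transversals of two unrelated $r$-partitions share about $r/2$ points, which is too few to apply Lemma~\ref{LEMMA:overlap} to the most symmetric triangle.

\begin{problem}
For which $\alpha\in(0,1/2]$ is $\pi(\TT_{r,\lfloor\alpha r\rfloor})=(1+o(1))r!/r^r$? In particular, does this hold for $\alpha=1/2$?
\end{problem}

For $r\in\{4,5\}$, the family $\Delta_r\setminus\{\TT_{r,1}\}$ has a single member. Extending Theorem~\ref{THM:iterated} to these cases would give hypergraphs with only three edges whose Tur\'an density is attained by an iterated blowup.

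\begin{problem}
Is $\pi(\Delta_r\setminus\{\TT_{r,1}\})=r!/(r^r-r)$ for every $r\ge4$? In particular, is $\pi(\TT_{4,2})=2/21$, and is $\pi(\TT_{5,2})=1/26$?
\end{problem}

\end{document}
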